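\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\se}{\mathsf e}
\newcommand{\sj}{\mathsf j}
\newcommand{\sm}{\mathsf m}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title[Local energy control to all orders]{Local energy control to all orders\\ for the cubic Klein--Gordon soliton}
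\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study even, finite energy solutions of the focusing cubic Klein--Gordon equation on the line that stay $\delta$-close to the soliton. Palacios and Pusateri bounded a weighted time integral of the local energy of the perturbation by $\delta^2$, up to times $\exp(c\delta^{-\beta})$ with $\beta<4/3$. They also observed that for the Sine-Gordon kink no exponent above $2$ is possible.

We show that for the cubic soliton the bound holds for every finite $\beta$. This follows from a statement that is global and pointwise in time: for each $N$ and small $\delta$, the local energy is at most $\delta^N$ outside a bounded set of times, whose measure is at most a power of $1/\delta$. The proof combines a virial identity centered at a point selected by the solution, an induction on scales, and a Fermi golden rule for the zero-energy resonance. For the Sine-Gordon kink we reach the sharp exponent $\beta=2$. We do not decide whether the local energy near the cubic soliton tends to zero.
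\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns real, even, finite energy solutions of
\begin{equation}\label{KG}
\phi_{tt}-\phi_{xx}+\phi-\phi^3=0,\qquad t\ge0,\quad x\in\R,
\end{equation}
near the soliton $Q(x)=\sqrt2\sech x$. We ask how much of a small perturbation can remain near the soliton for a long time, when no spatial decay is assumed.

\subsection{Linearization and zero-energy resonance}
The perturbation $v=\phi-Q$ solves
\begin{equation}\label{eqv}
v_{tt}+\cL v=\cN:=3Qv^2+v^3,\qquad \cL=-\partial_x^2+1-6\sech^2x .
\end{equation}
The operator $\cL$ has continuous spectrum $[1,\infty)$ and eigenvalues $-3$ and $0$, with eigenfunctions $Y=\frac{\sqrt3}2\sech^2x$ and $Q'$. Parity removes $Q'$. It does not remove the resonance
\[
R(x)=1-\tfrac32\sech^2x,\qquad \cL R=R,
\]
which limits the local decay of linear waves to the rate $t^{-1/2}$.

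\subsection{The center-stable manifold and the local energy}
Write $Df=(f,f_t,f_x)$. Our standing hypothesis is
\begin{equation}\label{hyp}
\phi\text{ is an even solution of \eqref{KG}},\qquad \sup_{t\ge0}\|Dv(t)\|_{L^2}\le\delta .
\end{equation}
The even solutions that stay near $Q$ form a manifold of codimension one, the center-stable manifold \cite{BJ,KMM22}. We measure the perturbation by its local energy
\[
E(t)=\int_\R|Dv(t,x)|^2\sech x\,dx .
\]
If $v=a(t)Y+\varepsilon$ with $\varepsilon\perp Y$, then $a^2+\dot a^2+\int_I|D\varepsilon|^2\le C_IE$ for every bounded interval $I$. The main theorem of Palacios and Pusateri \cite{PP} states that, under \eqref{hyp} with $\delta$ small,
\begin{equation}\label{PP}
\int_0^{T_{\max}}\frac1{\jp t}\Big(a^2+\dot a^2+\int_I|D\varepsilon|^2dx\Big)dt\lesssim\delta^2,
\qquad T_{\max}=\exp(c\delta^{-\beta}),
\end{equation}
for each $\beta<4/3$.

\subsection{Some literature}
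Without a resonance, asymptotic stability in the energy space is known for many related models. For solitons, see Krieger--Nakanishi--Schlag \cite{KNS} for powers $p>5$ and Kowalczyk--Martel--Mu\~noz \cite{KMM22} for $p>3$. For moving kinks, see the recent work of Chen--Li--Yang \cite{CLY}. In \cite{KMM17,LL} a resonance exists but is removed by parity.

For localized data, Lindblad--L\"uhrmann--Schlag--Soffer \cite{LLSS} showed that the square of a resonance acts as a source at the frequencies $\pm\sqrt3$. The coefficient of this source vanishes for the Sine-Gordon kink \cite{LLSS}. L\"uhrmann and Schlag \cite{LS} verified that it does not vanish for $Q$, and proved decay up to times $\exp(c\delta^{-1/3})$ for data in a weighted Sobolev space. For general finite energy perturbations of $Q$, we know of no result beyond \eqref{PP}.

\subsection{Main result}

\begin{thm}\label{main}
For every integer $N\ge2$ there is $\delta_N>0$ such that the following holds under \eqref{hyp} with $\delta\le\delta_N$.
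\begin{enumerate}
\item[(i)] There is a finite union of compact intervals $\cT\subset[0,\infty)$, with $|\cT|\le\delta^{-8N-19}$, such that
\[
E(t)\le\delta^N\qquad\text{for all }t\in[0,\infty)\setminus\cT .
\]
In particular $\limsup_{t\to\infty}E(t)\le\delta^N$.
\item[(ii)] With an absolute constant $C$, for all $T>0$,
\[
\int_0^T\frac{E(t)}{\jp t}\,dt\le C\delta^2+\delta^N\log(2+T).
\]
\end{enumerate}
Consequently, \eqref{PP} holds for every $\beta\in(0,\infty)$, with some $c=c(\beta)>0$.
\end{thm}

The set $\cT$ depends on the solution. We bound its measure but not its position.

The range $\beta<4/3$ is also obtained in \cite{PP} for odd perturbations of the kink $\cK=4\arctan e^x$ of the Sine-Gordon equation $\phi_{tt}-\phi_{xx}+\sin\phi=0$. It is observed there that wobbling kinks rule out every $\beta>2$. We close this gap.

\begin{thm}\label{SG}
Let $\cK+u$ solve the Sine-Gordon equation, with $u$ odd and $\|Du(0)\|_{L^2}\le\delta$ small. Then, for all $T>0$,
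\[
\int_0^T\frac1{\jp t}\int_\R|Du|^2\sech x\,dx\,dt\lesssim\delta^2+\delta^4\log(2+T).
\]
\end{thm}

So the two models behave differently: the sharp exponent is $2$ for the kink, while no finite exponent is sharp for $Q$.

\begin{rem}[Breathers]
By (i), a time-periodic solution satisfying \eqref{hyp} has $\sup_tE(t)\le\delta^N$, whatever its period. The bound on the amplitude of such a solution near the soliton derived in \cite{PP} is $\delta^{5/3}$.
\end{rem}

\begin{rem}[What is not proved]
We do not prove that $E(t)\to0$, or that one may take $T_{\max}=\infty$. Either statement would exclude all even periodic solutions near $Q$ other than $Q$, including a hypothetical one made of $Q$ and two very distant small breathers. The existence of small breathers is decided by effects that are exponentially small in the amplitude \cite{SK}, and their nonexistence is known under single-bump and genericity assumptions \cite{GGSZ}; see also \cite{KM}. Our argument discards effects of that size.
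\end{rem}

\section{Ideas of the proof}

\step{Step 1: The exponent $2$.}
As in \cite{KMM22,LS,PP}, a Darboux transformation removes the potential. The $L^4_tL^\infty_x$ Strichartz norm then stays of size $\delta$ for times of order $\delta^{-4}$. This gives $\beta=2$ for both models (Section~\ref{sec3}).

To go further we use radiation damping, in the spirit of \cite{Sig,SW,KMM17}. If $v\approx2\re(e^{it}z)R$ near the origin, then $3Qv^2$ emits waves of frequency $\sqrt3$ and amplitude $|z|^2$. The main task is to show that such fast waves eventually disappear from the vicinity of the soliton. They travel through slow waves that need not disperse and can be far larger.

\step{Step 2: A virial identity at a moving point.}
The focusing nonlinearity has the wrong sign in the virial identity. In Section~\ref{sec4} we maximize over the center of the weight, with a quadratic penalty at scale $L$. At a maximizer the energy density is $O(L^{-1})$, so the bad term is $O(L^{-2})$. Comparing all scales above $L$ gives a functional that is monotone for all time, up to a total error $\delta L^{-1/2}$. The construction is inspired by Graf's vector field in $N$-body scattering \cite{Graf} and by the sliding paraboloids of the Alexandrov--Bakelman--Pucci estimate.

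\step{Step 3: Induction on scales.}
Fast waves of energy $\mu$ interact weakly with each other for a time $L$ if $\mu\ll L^{-1/2}$. Step 2 detects them if $\mu\gg\delta L^{-1/2}$. In Section~\ref{sec5} we take $\mu=\delta^{1/2}L^{-1/2}$ and increase $L$ in small steps. Interactions between slow and fast waves are controlled by a bilinear virial estimate of the type used in \cite{PV,IT}.

\step{Step 4: The Fermi golden rule.}
In Section~\ref{sec6} we show that if there are almost no fast waves near the soliton, then $v$ is locally very small. Section~\ref{sec7} concludes the proof.

\subsection{Notation}
We write $\jp x=\sqrt{1+x^2}$ and $\Box=\partial_t^2-\partial_x^2$. A \emph{free wave} is a finite energy solution of $(\Box+1)\psi=0$. Its \emph{norm} is the conserved quantity $\|D\psi(t)\|_{L^2}$.

Fix a smooth even $\eta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le k}$ be the Fourier multiplier with symbol $\eta(\xi/k)$, and $P_{>k}=1-P_{\le k}$. A \emph{cutoff at scale $r$} is a smooth function $\chi$ that equals $1$ on an interval and decreases to $0$ within distance $r$ on either side, with $|\chi^{(m)}|\le C_mr^{-m}$.

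We use two facts without further mention. Here $k$ is fixed and $m$ is arbitrary.
\begin{itemize}
\item If $T$ is $P_{\le k}$, $P_{>k}$, or one of the operators $\cA,\cB$ below, then
\[
\|Tg\|_{L^2(I)}\lesssim\|g\|_{L^2(I+[-r,r])}+r^{-m}\|g\|_{L^2},
\]
and likewise in $H^1$.
\item A cutoff at scale $r$ satisfies $\|P_{>k}\chi\|_{W^{1,\infty}}\lesssim r^{-m}$. Up to such an error, multiplication by $\chi$ moves frequencies by at most $2k$.
\end{itemize}

If $(\Box+1)f=F$, then for weights $\Phi(t,x)$ and $\zeta(x)$,
\begin{align}
\frac d{dt}\int\big(\Phi f_x+\tfrac12\Phi_xf\big)f_t
&=-\int\Phi_xf_x^2+\frac14\int\Phi_{xxx}f^2\notag\\
&\quad+\int\big(\Phi_tf_x+\tfrac12\Phi_{tx}f\big)f_t+\int\big(\Phi f_x+\tfrac12\Phi_xf\big)F,\label{vir}\\
\frac d{dt}\int\zeta ff_t&=\int\zeta\,(f_t^2-f_x^2-f^2+fF)+\frac12\int\zeta''f^2.\label{equi}
\end{align}
These identities and the local conservation laws hold for finite energy solutions by the usual approximation. The linear estimates we need are collected in Section~\ref{sec8}.

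\section{Decomposition and the exponent two}\label{sec3}

Let $\cL_0=1-\partial_x^2$, $\cD_m=\partial_x+m\tanh x$, and
\[
\cD=\cD_1\cD_2=\partial_x^2+3\tanh x\,\partial_x+2 .
\]
One has $\cD_2^*\cD_2=\cL+3$, $\cD_2\cD_2^*=\cD_1^*\cD_1+3$ and $\cD_1\cD_1^*=\cL_0$. Hence $\cD\cL=\cL_0\cD$ and $\cD\cD^*=\cL_0(\cL_0+3)$. Set
\[
\cA=\cL_0^{-1}\cD,\qquad \cB=\cD^*(\cL_0+3)^{-1}.
\]
These operators are built from convolutions with exponentially decaying measures and multiplications by smooth bounded functions. They preserve parity and are bounded on $L^p$ and $W^{1,p}$ for $1\le p\le\infty$. The product $\cB\cA$ is the orthogonal projection with kernel $\ker\cD=\operatorname{span}(Y,Q')$. Since $v$ is even, $\varphi:=\cA v$ satisfies
\begin{equation}\label{dec}
v=aY+\cB\varphi,\qquad(\Box+1)\varphi=\cA\cN,\qquad\ddot a-3a=\langle\cN,Y\rangle .
\end{equation}
We integrate $\dot a+\sqrt3a$ backward and $\dot a-\sqrt3a$ forward on an interval $J\subset[0,\infty)$. For $t\in J$ this gives
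\begin{equation}\label{ode}
|a(t)|+|\dot a(t)|\lesssim\delta e^{-\operatorname{dist}(t,\partial J)}+\int_Je^{-|t-t'|}|\langle\cN(t'),Y\rangle|\,dt' .
\end{equation}

\begin{prop}\label{two}
Under \eqref{hyp} with $\delta$ small, $\int_0^T\jp t^{-1}E(t)\,dt\lesssim\delta^2+\delta^4\log(2+T)$ for all $T>0$, with an absolute constant.
\end{prop}

\begin{proof}
Let $J$ be a compact interval and $y=\|v\|_{L^4(J;L^\infty)}$. We have $(\Box+1)v=\partial_v\mathcal F(x,v)$, where
\begin{equation}\label{prim}
|\mathcal F|+|v\,\partial_v\mathcal F|\lesssim v^2,\qquad|\partial_x\mathcal F|\lesssim v^2\sech x .
\end{equation}
Apply \eqref{vir} with $\Phi'=\sech$. After an integration by parts, its last term is $O(\int v^2\sech x)$. Together with \eqref{equi} for $\zeta=\sech$, this gives
\begin{equation}\label{EJ}
\int_JE\,dt\lesssim\delta^2+\int_J\|v\|_{L^\infty}^2dt\le\delta^2+|J|^{1/2}y^2 .
\end{equation}
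Since $\|Qv^2\|_{W^{1,1}}\lesssim\|v\|_{L^\infty}E^{1/2}$, we have on $J$
\[
\|Qv^2\|_{L^{4/3}W^{1,1}}\lesssim\delta y+|J|^{1/4}y^2,\qquad\|v^3\|_{L^1L^2}\le\delta|J|^{1/2}y^2 .
\]
By \eqref{ode}, $\|a\|_{L^4(J)}\lesssim\delta+\delta y$. So \eqref{dec} and the Strichartz estimate \eqref{str} yield
\[
y\lesssim\delta+\delta y+\big(|J|^{1/4}+\delta|J|^{1/2}\big)y^2 .
\]
By continuity, $y\lesssim\delta$ if $|J|\le c\delta^{-4}$. Summing \eqref{EJ} over such intervals gives $\int_0^TE\lesssim\delta^2(1+\sqrt T)+\delta^4T$. A dyadic decomposition in $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SG}]
The equation for $u$ is
\[
u_{tt}+\cD_1^*\cD_1u=\sin\cK\,(1-\cos u)+\cos\cK\,(u-\sin u),
\]
with $\sin\cK=-2\sech x\tanh x$ and $\cos\cK=1-2\sech^2x$. On odd functions $\cD_1^*\cD_1\ge1$, so energy conservation gives $\sup_t\|Du\|_{L^2}\lesssim\delta$.

Take $\cA=(1+\partial_x)^{-1}\cD_1$ and $\cB=\cD_1^*(1-\partial_x)^{-1}$. They have the same boundedness properties as before, $\cA\cD_1^*\cD_1=\cL_0\cA$, and $\cB\cA u=u$ for odd $u$. The bounds \eqref{prim} hold, and the two nonlinear terms obey the estimates used for $Qv^2$ and $v^3$. The previous proof therefore applies with $a=0$.
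\end{proof}

\section{A virial identity at a point selected by the solution}\label{sec4}

In this section constants are absolute and $\delta$ is small. The densities
\[
e=\tfrac12|D\phi|^2-\tfrac14\phi^4,\qquad j=-\phi_t\phi_x,\qquad\Pi=\tfrac12(\phi_t^2+\phi_x^2-\phi^2)+\tfrac14\phi^4
\]
satisfy $e_t+j_x=0$ and $j_t+\Pi_x=0$. Define
\[
U(t,y)=\int_0^t\!\int_0^\infty j\,dx\,dt'-\int_0^y\!\int_{y'}^\infty e(t,x)\,dx\,dy' .
\]
Then $U_t=\int_y^\infty j$, $U_y=-\int_y^\infty e$, $U_{yy}=e$ and $U_{tt}=\Pi$. Since $\frac12\Box(\phi^2)=\phi_t^2-\phi_x^2-\phi^2+\phi^4$,
\begin{equation}\label{Utt}
\partial_t^2\big(U-\tfrac14\phi^2\big)=\phi_x^2-\tfrac14\phi^4-\tfrac14(\phi^2)_{xx}.
\end{equation}
We work in the region $x\ge\log(1/\delta)$. There
\begin{equation}\label{ext}
\|D\phi(t)\|_{L^2}+\|\phi(t)\|_{L^\infty}\lesssim\delta,\qquad e\approx|D\phi|^2,\qquad|U_t|+|U_y|\lesssim\delta^2 .
\end{equation}

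Let $L\ge\delta^{-3/4}$ and $\ell=\sqrt L$, and let $c_1>0$ be a small absolute constant. We call a point $y\ge\delta^{1/4}L$ \emph{sparse} at time $t$ if
\begin{equation}\label{sparse}
\int_{|x-y|\le s}|D\phi(t,x)|^2dx\le\frac{c_1s}L\qquad\text{for all }s\in[\ell,\delta^{1/3}L].
\end{equation}

\begin{prop}\label{graf}
Let $I\subset[\delta^{1/4}L,\infty)$ be an interval with $|I|\le2L$, and let $G_t$ be the set of its points that are sparse at time $t$. For all but at most $\sqrt L$ integers $i\ge0$,
\begin{equation}\label{grafest}
\frac1L\int_{iL}^{(i+1)L}\!\!\int_{G_t}\Big(\frac1\ell\int_{|x-y|\le\ell/2}\phi_x^2\,dx\Big)dy\,dt\lesssim\delta L^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
The left side is always $O(\delta^2)$, so we may assume $L\ge\delta^{-2}$.

\step{Step 1: Almost convexity.}
Fix an even $\kappa\in C_c^\infty((-1,1))$ with $\kappa\ge0$, $\int\kappa=1$ and $\kappa\ge\frac12$ on $[-\frac12,\frac12]$. For $\Lambda\ge L$, put $\sigma=\sqrt\Lambda\le\delta\Lambda$, $\kappa_\sigma=\sigma^{-1}\kappa(\cdot/\sigma)$, and
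\[
U_\Lambda=\kappa_\sigma*\big(U-\tfrac14\phi^2\big),\qquad d_\Lambda=\kappa_\sigma*\phi_x^2 .
\]
For $b\ge\frac12\delta^{1/4}\Lambda$ define
\[
W_\Lambda(t,b)=\max_{y\ge\frac14\delta^{1/4}\Lambda}\Big(U_\Lambda(t,y)-\frac{(y-b)^2}{2\Lambda}\Big).
\]
By \eqref{ext}, the first derivatives of $U_\Lambda$ are $O(\delta^2)$ in this range. Thus $W_\Lambda$ is $O(\delta^2)$-Lipschitz in $t$, and every maximizer $y$ satisfies $|y-b|\lesssim\delta^2\Lambda$.

Compare a maximizer $y$ with $y\pm3\sigma$. Since $U_{yy}=e\ge0$,
\[
9\ge U_\Lambda(y+3\sigma)+U_\Lambda(y-3\sigma)-2U_\Lambda(y)
\ge\sigma\int_{|x-y|\le\sigma}e\,dx-C\delta^2 .
\]
Hence $\int_{|x-y|\le\sigma}\phi^2\lesssim\sigma^{-1}$, and so $|\kappa_\sigma''*\phi^2|(y)\lesssim\sigma^{-4}$. With $\tilde\kappa=\kappa((\cdot-y)/\sigma)$ we also get
\[
\|\tilde\kappa\phi^2\|_{L^\infty}\le\int|(\tilde\kappa\phi^2)_x|\lesssim\sigma^{-2}+d_\Lambda(y)^{1/2},
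\qquad
\kappa_\sigma*\phi^4(y)\lesssim\sigma^{-2}\big(\sigma^{-2}+d_\Lambda(y)^{1/2}\big).
\]
By \eqref{Utt}, therefore, $\partial_t^2U_\Lambda\ge\frac12d_\Lambda-C\Lambda^{-2}$ at every maximizer.

The function $\partial_t^2U_\Lambda$ is continuous and bounded, so $W_\Lambda(\cdot,b)$ is semiconvex. Its second derivative is a measure with nonnegative singular part. At almost every $t$ it has a second order Taylor expansion, and it is touched from below by $U_\Lambda(\cdot,y)-(y-b)^2/2\Lambda$ for each maximizer $y$. Let $d^*_\Lambda(t,b)$ be the largest value of $d_\Lambda(t,\cdot)$ at a maximizer, and let $W'_\Lambda$ denote the right derivative in $t$. We conclude that, for $t_1\le t_2$,
\begin{equation}\label{conv}
W_\Lambda'(t_2,b)-W_\Lambda'(t_1,b)\ge\frac12\int_{t_1}^{t_2}d_\Lambda^*(t,b)\,dt-C\frac{t_2-t_1}{\Lambda^2}.
\end{equation}

\step{Step 2: The errors do not accumulate.}
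We claim that
\begin{equation}\label{mono}
W_L'(t_2,b)-W_L'(t_1,b)\ge-C\delta L^{-1/2}\qquad\text{for all }t_2\ge t_1\ge0 .
\end{equation}
Let $h_0=\delta L^{3/2}$. If $t_2-t_1\le h_0$, this follows from \eqref{conv}. Otherwise write $t_2-t_1=2^mh_1$ with $m\ge0$ and $h_1\in[h_0,2h_0)$. Let $g(t)=U(t,b)$, and let $g[t,t']$ be the slope of its chord over $[t,t']$. By \eqref{ext},
\begin{equation}\label{close}
|W_\Lambda(t,b+\Lambda-L)-g(t)|\lesssim\delta^2\Lambda\qquad(\Lambda\ge L).
\end{equation}
Given $h\ge h_0$, take $\Lambda=(h/\delta)^{2/3}\ge L$. By \eqref{conv} and \eqref{close}, on any interval of length $2h$ the function $g$ is within $O(\delta^2\Lambda+h^2\Lambda^{-2})=O(\delta^{4/3}h^{2/3})$ of a convex function. Hence
\[
g[t_1,t_1+h]\le g[t_1,t_1+2h]+C\delta^{4/3}h^{-1/3}.
\]
The same two estimates with $\Lambda=L$ give $W_L'(t_1,b)\le g[t_1,t_1+h_1]+C\delta L^{-1/2}$. We sum over $h=h_1,2h_1,\dots,2^{m-1}h_1$. As $\delta^{4/3}h_0^{-1/3}=\delta L^{-1/2}$, we obtain
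\[
W_L'(t_1,b)\le g[t_1,t_2]+C\delta L^{-1/2}.
\]
Symmetrically, $g[t_1,t_2]\le W_L'(t_2,b)+C\delta L^{-1/2}$. This proves \eqref{mono}.

\step{Step 3: Sparse points are maximizers.}
Fix $t$ and $y\in G_t$. For all $y'\ge\frac14\delta^{1/4}L$,
\begin{equation}\label{lip}
|\partial_yU_L(y')-\partial_yU_L(y)|\le\frac{|y'-y|}{2L}.
\end{equation}
If $|y'-y|\ge\delta L$, this follows from $|\partial_yU_L|\lesssim\delta^2$. Otherwise integrate the bound
\[
|\partial_y^2U_L(y'')|\lesssim\frac1\ell\int_{|x-y''|\le\ell}|D\phi|^2dx
\]
between $y$ and $y'$, and use \eqref{sparse} with $s=2\max(\ell,|y'-y|)$ and $c_1$ small.

By \eqref{lip}, $y$ is the unique maximizer for $b=b(y):=y-L\,\partial_yU_L(y)$. So the smooth map $y\mapsto b(y)$ is injective on $G_t$, and $b'\ge\frac12$ there. It maps $G_t$ into $\tilde I=I+[-\delta L,\delta L]$. Changing variables,
\[
\int_{G_t}d_L(t,y)\,dy\le2\int_{\tilde I}d_L^*(t,b)\,db .
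\]

Let $p(t)=L^{-1}\int_{\tilde I}W_L'(t,b)\,db$. By \eqref{conv}, the left side of \eqref{grafest} is at most a constant times
\[
p((i+1)L)-p(iL)+CL^{-1},
\]
and $L^{-1}\le\delta L^{-1/2}$. By \eqref{mono}, $p$ decreases by at most $C'\delta L^{-1/2}$ over any interval. Also $|p|\lesssim\delta^2$. Hence $p$ increases by more than $2C'\delta L^{-1/2}$ on only $O(\delta\sqrt L)$ of the intervals $[iL,(i+1)L]$.
\end{proof}

\section{High frequencies away from the soliton}\label{sec5}

\begin{prop}\label{high}
Fix $\alpha\in(0,\frac1{100}]$, $k_*\in(0,1]$ and $N_*\ge1$. There is a constant $C$ such that, under \eqref{hyp} with $\delta$ small enough, the following holds for some $L\in[\delta^{-N_*},\delta^{-N_*-1}]$. For all but at most $CL$ integers $i\ge0$,
\[
\sup_{iL\le t\le(i+1)L}\int_{C\delta^{-\alpha}}^L|DP_{>k_*}v(t,x)|^2dx\le L^{-1/2}.
\]
\end{prop}

In this section constants may depend on $\alpha,k_*,N_*$. A quantity is \emph{negligible} if it is $O(\delta^m)$ for every $m$.

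\subsection{Set-up of the induction}
Let $r=\delta^{-\alpha}$, $\lambda=r^{1/4}$ and $L_n=\delta^{-3/4}\lambda^n$. Let $n_*$ be the first index with $L_{n_*}\ge\delta^{-N_*}$; it does not depend on $\delta$. For $0\le n\le n_*$ set
\[
\mu_n=\delta^{1/2}L_n^{-1/2},\qquad k_n=C_0^{\,n-n_*}k_*,\qquad X_n=20(n+1)r,
\]
where $C_0\ge8$ is an absolute constant fixed in Lemma~\ref{bil}. A \emph{box of level $n$} is a set $B=J\times I$ with
\[
J=[iL_n,(i+1)L_n],\qquad I=[lL_n,(l+1)L_n]\cap[X_n,\infty),\qquad i,l=0,1,2,\dots
\]
The boxes with a given $l$ form a \emph{column}. Define
\begin{gather*}
\sm(t,x)^2=v(t,x)^2+\int_{|h|\le r}v(t,x+h)^2dh\lesssim\delta^2,\\
\|w\|_{J\times I}^2=\sup_{t\in J}\int_I|Dw|^2+\sup_{y\in\R}\int_J\int_{I\cap[y,y+1]}|Dw|^2+\int_J\int_I\sm^2w^2 .
\end{gather*}
A box $B$ of level $n$ is \emph{quiet} if $\|P_{>k_n}v\|_B^2\le\mu_n$. We shall prove by induction:
\begin{equation}\label{ind}
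\text{each column of level $n$ contains $O(L_n)$ boxes that are not quiet.}
\end{equation}
The case $n=n_*$, $l=0$ gives Proposition~\ref{high}. At level $0$ every box is quiet, because $L_0\delta^2=\delta^{5/4}\ll\delta^{7/8}=\mu_0$.

Assume \eqref{ind} for some $n<n_*$. Write $L=L_{n+1}$, $\ell=\sqrt L$, $\mu=\mu_{n+1}$, $k=k_n$ and $K=k_{n+1}/4$. Let $B=J\times I$ be a box of level $n+1$ with $i\ge1$, and put
\[
J^*=[(i-1)L,(i+2)L],\qquad I^*=[(l-1)L,(l+2)L]\cap[X_n,\infty),\qquad I_m=I+[-mr,mr].
\]
Note that $I_{20}\subset I^*$ and $|I|\ge L/2$. Consider two conditions:
\begin{enumerate}
\item[(H1)] Every box of level $n$ that meets $J^*\times I^*$ is quiet.
\item[(H2)] Estimate \eqref{grafest} holds for $i-1$, $i$, $i+1$ and the interval $(I+[-\ell,\ell])\cap[\delta^{1/4}L,\infty)$.
\end{enumerate}
For fixed $l$, condition (H1) involves $O(\lambda)$ columns of level $n$, so it fails for $O(\lambda L_n)=O(L)$ values of $i$. By Proposition~\ref{graf}, (H2) fails for $O(\sqrt L)$ values. It remains to prove the following.

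\begin{lem}\label{indstep}
If {\rm(H1)} and {\rm(H2)} hold, then $B$ is quiet.
\end{lem}

We assume both conditions for the rest of the section. Since $O(\lambda^2)$ boxes of level $n$ cover $J^*\times I^*$,
\begin{equation}\label{M}
\|P_{>k}v\|_{J^*\times I^*}^2\le M:=\lambda^3\mu,\qquad ML^{1/2}\le r\delta^{1/2}.
\end{equation}

\subsection{Interaction of slow and fast waves}
Let $\chi$ be a cutoff at scale $r$ that equals $1$ at the points of $I^*$ at distance at least $3r$ from its endpoints. Set
\[
f=\chi\phi,\qquad f_\lo=P_{\le4k}f,\qquad f_\hi=P_{>4k}f,\qquad\varrho=f^2+|Df_\lo|^2 .
\]
Up to a negligible error, $f_\hi=P_{>4k}(\chi P_{>k}v)$. Thus
\begin{equation}\label{fhi}
\|Df_\hi(t)\|_{L^2}^2\lesssim M\qquad(t\in J^*).
\end{equation}

\begin{lem}\label{bil}
If $C_0$ is large enough, every free wave $\psi$ of norm $1$ with frequencies in $\{|\xi|\ge K\}$ satisfies
\[
\iint_{J^*\times\R}\varrho\,|D\psi|^2\lesssim r\delta^{1/2}.
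\]
\end{lem}

\begin{proof}
By density we may assume that $\psi$ has Schwartz data.

\step{Step 1: A conserved density with small flux.}
Constants in this step are absolute. With $C_1$ large, put
\[
\se=\partial_x(\chi^2U_y)+C_1\delta^2|\chi'|,\qquad\sj=\chi^2j,
\]
so that $\se_t+\sj_x=0$. From \eqref{ext} and $|\chi'\phi|^2\lesssim r^{-1}\delta^2|\chi'|$ we get
\begin{equation}\label{ej}
\se\approx|Df|^2+\delta^2|\chi'|,\qquad\se\pm\sj\gtrsim f^2+(f_t\mp f_x)^2,\qquad\int\se\,dx\lesssim\delta^2 .
\end{equation}
Let $\Theta(x)=k\jp{kx}^{-2}$ and $\rho=\Theta*\se$. By Cauchy--Schwarz, $|Df_\lo|^2\lesssim\rho$ and $|\partial_xf_\lo|^2\lesssim k^2\rho$. Moreover
\[
|\sj|=|f_t|\,|f_x-\chi'\phi|\lesssim kf_t^2+k^{-1}\big(|\partial_xf_\lo|^2+|\partial_xf_\hi|^2+|\chi'\phi|^2\big).
\]
We have $\Theta*\Theta\lesssim\Theta$, and $r\ge k^{-2}$ for small $\delta$. Therefore
\begin{equation}\label{slow}
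\Theta*|\sj|\lesssim k\rho+q,\qquad q:=k^{-1}\Theta*|Df_\hi|^2 .
\end{equation}

\step{Step 2: The undifferentiated wave.}
We show that
\begin{equation}\label{rho}
\iint_{J^*\times\R}(\rho+\se)|\psi|^2\lesssim r\delta^{1/2}.
\end{equation}
After splitting $\psi$ into four pieces, we may assume that $\psi=e^{\pm it\sqrt{\cL_0}}\psi_0$ with $\widehat{\psi_0}$ supported in a half-line, say $\xi\ge K$. We apply the virial identity to $g=\partial_x^{-1}\psi$, as in the singular virial functional of \cite{PP}.

Let $\tilde\eta$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Up to unimodular factors, $g$ and $g_t$ are obtained from $\psi$ by the multipliers $m_1$ and $1+m_2$, where
\[
m_1(\xi)=\frac{\tilde\eta(\xi/K)}\xi,\qquad m_2(\xi)=(\jp\xi-\xi)\,m_1(\xi).
\]
The functions $Km_{1}(K\cdot)$ and $Km_2(K\cdot)$ are bounded in $H^2$, uniformly in $K\le1$. So both multipliers are convolutions with measures $\nu$ such that $\int\jp{Kh}\,d|\nu|(h)\le CK^{-1}$. Since $\rho(x+h)\le2\jp{kh}^2\rho(x)$,
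\[
\int\rho\,(|g|^2+|g_t|^2)\le CK^{-2}\int\rho|\psi|^2,\qquad
\|g\|_{L^\infty}+\|g_t\|_{L^\infty}\le CK^{-1}\|\psi\|_{L^\infty},
\]
with $C$ absolute.

Use \eqref{vir} for the real and imaginary parts of $g$, with $\Phi=\int_{-\infty}^x\rho$. Then $\Phi_t=-\Theta*\sj$, $|\Phi_{tx}|\le Ck\,\Theta*|\sj|$ and $|\Phi_{xxx}|\le Ck^2\rho$. The boundary terms are $O(\delta^2)$. By \eqref{slow},
\[
\Big(1-\frac{Ck}K\Big)\iint\rho|\psi|^2\lesssim\delta^2+\int_{J^*}\|q\|_{L^1}\|\psi\|_{L^\infty}^2dt,
\]
where $C$ is again absolute. We fix $C_0=4K/k$ so that $Ck/K\le\frac12$. By \eqref{fhi} and \eqref{str}, the right side is $O(\delta^2+ML^{1/2})=O(r\delta^{1/2})$.

Finally, $\se\lesssim\rho+|Df_\hi|^2+\delta^2|\chi'|$. The second term is treated like $q$, and the third by \eqref{ls}. This proves \eqref{rho}.

\step{Step 3: The derivatives.}
Let $\partial_\pm=\partial_t\pm\partial_x$. A real free wave satisfies $\partial_\pm(\partial_\mp\psi)^2+\partial_\mp(\psi^2)=0$. With $\tilde\Phi=\int_{-\infty}^x\se$ it follows that
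\[
\pm\frac d{dt}\int\tilde\Phi\,\big((\partial_\mp\psi)^2+\psi^2\big)=\int(\se\mp\sj)(\partial_\mp\psi)^2-\int(\se\pm\sj)\psi^2 .
\]
By \eqref{ej} and \eqref{rho}, $\iint(\se\mp\sj)(\partial_\mp\psi)^2\lesssim r\delta^{1/2}$. The same holds for every translate of $\psi$, and hence with $\Theta*(\se\mp\sj)$ in place of $\se\mp\sj$. For either sign, \eqref{ej} gives
\[
\varrho\lesssim(\se\mp\sj)+\Theta*(\se\mp\sj),
\]
because $\partial_tf_\lo=P_{\le4k}(f_t\pm f_x)\mp\partial_xf_\lo$ and $f_\lo^2+|\partial_xf_\lo|^2\lesssim\Theta*f^2$. Together with \eqref{rho}, this proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{indstep}}
Let $w=P_{>k_{n+1}}v$. Since $w=P_{>k_{n+1}}P_{>k}v$, \eqref{M} gives
\begin{equation}\label{w}
\sup_{t\in J^*}\int_{I_4}|Dw|^2\lesssim M,\qquad\iint_{J^*\times I'}|Dw|^2\lesssim(1+|I'|)M
\end{equation}
for every interval $I'\subset I_4$. We use the weights
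\[
\omega_0=r^{-1/2}\mathbf 1_{I_4\setminus I},\qquad
\omega_1^2=f^2+r\int_{|h|\le2r}f(t,x+h)^2dh,\qquad\varrho_h=\varrho(t,x+h).
\]
In the notation of Lemma~\ref{ret}, on the interval $J^*$, estimate \eqref{ls} and Lemma~\ref{bil} give
\begin{equation}\label{weights}
[\omega_0]+\sup_y[\mathbf 1_{[y,y+1]}]\lesssim1,\qquad
[\omega_1]^2+\sup_h[\varrho_h^{1/2}]^2\lesssim r^3\delta^{1/2}\le\delta^{2/5}.
\end{equation}

\step{Step 1: The nonlinearity.}
Let $v_\lo=P_{\le k}v$. Then $P_{>k_{n+1}}(v_\lo^3)=0$, and the terms containing $Q$ are negligible on $I^*$. So on $J^*\times I_4$, up to a negligible error,
\[
(\Box+1)w=H-P_{\le k_{n+1}}H,\qquad H=(v^2+vv_\lo+v_\lo^2)P_{>k}v .
\]
Again up to negligible errors, $|H|\lesssim\sm^2|P_{>k}v|$, and by Cauchy--Schwarz
\[
|P_{\le k_{n+1}}H(x)|^2\lesssim\int_{|h|\le r}\sm(x-h)^2dh\int_{|h|\le r}\jp h^{-2}(\sm P_{>k}v)^2(x-h)\,dh .
\]
On $I_4$, both $\sm^2$ and the first factor are $\lesssim\omega_1^2$, up to a negligible error. Thus, by \eqref{M}, on $J^*\times I_4$,
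\begin{equation}\label{F}
(\Box+1)w=\omega_1G_1+\text{negligible},\qquad\|G_1\|_{L^2_{t,x}}^2\lesssim M .
\end{equation}
The formula for $H$ also gives $\|(\Box+1)w(t)\|_{L^2(I_4)}\lesssim\delta^2\sqrt M$.

\step{Step 2: A first application of Duhamel's formula.}
Let $\chi_1$ be a cutoff at scale $r$ equal to $1$ on $I_3$, and let $u=\chi_1w$. Then $u-P_{>K}u$ is negligible. By \eqref{w}, $2\chi_1'w_x+\chi_1''w=\omega_0G_0$ with $\|G_0\|_{L^2_{t,x}}^2\lesssim M$. Lemma~\ref{ret}, \eqref{weights} and \eqref{F} give
\begin{equation}\label{first}
\iint_{J^*\times\R}\omega_1^2|Du|^2+\sup_h\iint_{J^*\times\R}\varrho_h|Du|^2\lesssim\delta^{2/5}(\log L)^2M\le\delta^{1/3}M .
\end{equation}

\step{Step 3: The energy of $u$ is small on average.}
We claim that
\begin{equation}\label{avg}
\frac1L\iint_{J^*\times\R}|Du|^2\lesssim\frac Mr .
\end{equation}
Write
\[
\frac1L\iint u_x^2=\frac1L\int_{J^*}\int_{I+[-\ell,\ell]}\Big(\frac2\ell\int_{|x-y|\le\ell/4}u_x^2\,dx\Big)dy\,dt .
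\]
The points $y<\delta^{1/4}L$ contribute $O(\delta^{1/4}M)$, by \eqref{w}.

At sparse points we use $u_x^2\lesssim w_x^2+(\chi_1'w)^2$. Up to a negligible error,
\[
\int_{|x-y|\le\ell/4}w_x^2\lesssim\int_{|x-y|\le\ell/2}\phi_x^2 .
\]
By (H2) and \eqref{w}, these points contribute $O(\delta L^{-1/2}+r^{-2}M)$, and $\delta L^{-1/2}\le\delta^{1/2}M$.

At any remaining point, \eqref{sparse} fails for some $s$. We have $f=\phi$ on $[y-s,y+s]$. Since $M\ll\ell/L$, \eqref{fhi} shows that $\int_{|x'-y|\le s}\varrho\,dx'\gtrsim s/L$. Hence, for $|x-y|\le\ell/4$,
\[
\frac1L\lesssim\sum_{s}\frac1s\int_{|h|\le2s}\varrho_h(t,x)\,dh,
\]
where the sum is over $s=\ell,2\ell,4\ell,\ldots$ up to $L$. By \eqref{first}, these points contribute $O(\delta^{1/3}M\log L)$.

This proves \eqref{avg} for $u_x$, and for $u$ by frequency localization. For $u_t$ we use \eqref{equi} with $\zeta=1$, together with $\|Du(t)\|_{L^2}\lesssim\sqrt M$ and $\|(\Box+1)u(t)\|_{L^2}\lesssim r^{-1}\sqrt M$.

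By \eqref{avg}, there are times $t_1$ in the first third and $t_2$ in the last third of $J^*$ such that
\begin{equation}\label{ends}
\|Du(t_1)\|_{L^2}^2+\|Du(t_2)\|_{L^2}^2\lesssim M/r .
\end{equation}

\step{Step 4: The flux through the sides of the box.}
Let $\chi_2$ be a cutoff at scale $r$ equal to $1$ on $I$. Let $x_c$ be the midpoint of $I$ and $\Phi=\chi_2(x)(x_c-x)/L$. Then
\[
|\Phi|+|\Phi'|\lesssim1,\qquad\Phi'\ge\tfrac14|\chi_2'|-L^{-1},\qquad|\Phi'''|\lesssim r^{-3}\mathbf 1_{I_1\setminus I},
\]
and $u=w$ near the support of $\Phi$. Integrate \eqref{vir} for $u$ over $[t_1,t_2]$. We bound the boundary terms by \eqref{ends}, the term with $L^{-1}$ by \eqref{avg}, the term with $\Phi'''$ by \eqref{w}, and the source term by \eqref{F} and \eqref{first}. This gives
\begin{equation}\label{flux}
\int_{t_1}^{t_2}\!\!\int|\chi_2'|\,w_x^2\lesssim\frac Mr+\frac M{r^2}+\delta^{1/6}M\lesssim\frac Mr .
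\end{equation}

\step{Step 5: Conclusion.}
Apply Lemma~\ref{ret} on $[t_1,t_2]\supset J$ to $P_{>K}(\chi_2w)$, which differs negligibly from $\chi_2w=\chi_2u$. Its data at $t_1$ have squared norm $O(M/r)$, by \eqref{ends}. The source \eqref{F} contributes $O(\delta^{2/5}M)$. By \eqref{flux} and \eqref{w},
\[
2\chi_2'w_x+\chi_2''w=\omega_0\tilde G_0,\qquad\|\tilde G_0\|_{L^2([t_1,t_2]\times\R)}^2\lesssim M/r .
\]
We take the weights $\omega=\mathbf 1_{[y,y+1]}$ and $\omega=\omega_1$ in the conclusion of that lemma, and obtain
\[
\|w\|_B^2\lesssim(\log L)^2\frac Mr=\frac{(\log L)^2}\lambda\,\mu .
\]
Since $\lambda$ is a negative power of $\delta$, the box $B$ is quiet for small $\delta$. This proves Lemma~\ref{indstep}, and with it Proposition~\ref{high}.\qed

\section{A Fermi golden rule for the resonance}\label{sec6}

For a fixed time $t_0$ and $1\le s\le t_0$, let
\[
Z(s)=\sup_{|t-t_0|\le s}\|Dv(t)\|_{L^2([-s,s])}\le\delta .
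\]

\begin{prop}\label{fgr}
There is an absolute constant $A$ with the following property. For every integer $n\ge1$ there are $k\in(0,\frac1{10})$ and $C'\ge1$ such that, if \eqref{hyp} holds with $\delta\le1$, if $s\ge C'$, $t_0\ge s^4$, $s^{-2n}\le\nu\le1$, and
\begin{equation}\label{norad}
\|DP_{>k}v(t)\|_{L^2([s/2,3s])}\le\nu\qquad\text{for }|t-t_0|\le s^3,
\end{equation}
then
\[
Z(s)\le C's^A\big(Z(s^4)^{3/2}+\nu^{1/2}\big).
\]
\end{prop}

\begin{proof}
Translate $t_0$ to $0$. Put $S=s^3$, $Z=Z(s^4)$ and $\Xi=Z^2+\nu$. Implicit constants may depend on $n$ and $k$, but $C_n$ depends only on $n$, and the exponent in $s^C$ is absolute. Here \emph{negligible} means $O(s^{-m})$ for every $m$; such terms are $O(\nu)$.

\step{Step 1: Approximation by a slow linear wave.}
For $|t|\le s^4$ we have $\|\cN(t)\|_{L^2(|x|\le s^4)}\lesssim Z^2$. By \eqref{ode}, $|a|+|\dot a|\lesssim\Xi$ for $|t|\le S$. Let $\psi$ be the even free wave with data $\eta(x/3S)(\varphi,\varphi_t)(0)$. Its norm is $O(Z+\nu)$. By \eqref{dec} and finite speed of propagation,
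\[
\|D(\varphi-\psi)(t)\|_{L^2(|x|\le2S)}\lesssim S\,\Xi\qquad(|t|\le S).
\]
On $x\ge s/2$, the operator $\cA$ differs negligibly from $\cL_0^{-1}(\partial_x^2+3\partial_x+2)$, which commutes with $P_{>k}$. So \eqref{norad} and parity give
\begin{equation}\label{ann}
\|DP_{>k}\psi(t)\|_{L^2(s\le|x|\le2s)}\lesssim S\,\Xi\qquad(|t|\le S).
\end{equation}
Therefore $u=\eta(x/s)P_{>k}\psi$ satisfies $\|(\Box+1)u\|_{L^2}\lesssim S\,\Xi$ for $|t|\le S$.

Given such a $t$, choose an interval $J\subset[-S,S]$ of length $s^2$ containing it. Let $\tilde\psi$ be the free wave with data $P_{>k/4}(u,u_t)(t)$, and let $b$ be its norm. On $J$ we have $\|D(u-\tilde\psi)\|_{L^2}\lesssim s^5\Xi$. Since $u$ is supported in $[-2s,2s]$, estimate \eqref{ls} gives
\[
s^2b^2\lesssim\iint_{J\times[-2s,2s]}|D\tilde\psi|^2+s^2(s^5\Xi)^2\lesssim s\,b^2+s^2(s^5\Xi)^2 .
\]
For large $s$ this implies $\|Du(t)\|_{L^2}\lesssim s^5\Xi$. With \eqref{ann} and \eqref{dec}, the function $v^0:=\cB P_{\le k}\psi$ satisfies
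\begin{equation}\label{approx}
\|D(v-v^0)(t)\|_{L^2([-s,s])}\lesssim s^5\Xi\quad(|t|\le S),\qquad\|v^0\|_{L^\infty}\lesssim Z+\nu .
\end{equation}

\step{Step 2: The amplitude of the resonance.}
Define
\[
R_\tau(x)=\tfrac12\cD^*\cos\big(x\sqrt{2\tau+\tau^2}\big).
\]
This is entire in $\tau$, with $R_0=R$ and $\cL R_\tau=(1+\tau)^2R_\tau$. As $P_{\le k}\psi$ is real and even, with frequencies $|\xi|\le2k$, there is $\gamma\in L^1$ supported in $[0,2k^2]$, with $\|\gamma\|_{L^1}\lesssim1$, such that
\[
v^0=2\re(e^{it}V),\qquad V(t,x)=\int e^{it\tau}R_\tau(x)\gamma(\tau)\,d\tau .
\]
Set
\[
z(t)=\int e^{it\tau}\gamma(\tau)\,d\tau,\qquad\theta(t)=\jp{t/s^2}^n,\qquad z_*=\sup_{t\in\R}\frac{|z(t)|}{\theta(t)} .
\]
The derivative $\dot z$ is the convolution of $z$ with $k^4g(k^2\cdot)$, for a fixed Schwartz function $g$. Since we may assume $s\ge1/k$,
\begin{equation}\label{bern}
|\dot z(t)|\le C_nk^2\theta(t)z_* .
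\end{equation}

The functions $\cos\sqrt y$ and $\sin\sqrt y/\sqrt y$ are bounded, with all their derivatives, on $y\ge-2$. Hence
\[
|\partial_\tau^mR_\tau(x)|+|\partial_\tau^m\partial_xR_\tau(x)|\le C_m\jp x^{2m+1}\qquad\text{for }-\jp x^{-2}\le\tau\le2 .
\]
Insert a cutoff in $\tau$ that equals $1$ on $[0,1]$, is supported in this range, and has $m$-th derivative $O(\jp x^{2m})$. We see that each component of $DV(\cdot,x)$ is the convolution of $z$ with a kernel bounded by
\begin{equation}\label{kernel}
C_m\jp x\,\big\langle t/\jp x^2\big\rangle^{-m}\qquad\text{for every }m .
\end{equation}
It follows that
\begin{equation}\label{obs}
|Dv^0(t,x)|\lesssim s^3z_*\qquad(|t|,|x|\le s).
\end{equation}
The same argument applies to the symbol $(R_\tau-R_0)/i\tau$. It shows that $V-Rz$ is the convolution of $\dot z$ with a kernel bounded by $\jp x^2$ times \eqref{kernel}. By \eqref{bern}, for all $t_1,t,x$,
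\begin{equation}\label{frozen}
|V(t_1+t,x)-R(x)z(t_1)|\le C_nk^2\jp x^{2n+5}\jp t^{n+1}\theta(t_1)z_* .
\end{equation}

\step{Step 3: Testing against the second harmonic.}
The function
\[
\Psi(t,x)=\int e^{-it(1+\tau)}\eta(4\tau-4)R_\tau(x)\,d\tau
\]
solves $\Psi_{tt}+\cL\Psi=0$, and $|D\Psi|$ is bounded by \eqref{kernel}. Let $|t_1|\le S/2$. We test \eqref{eqv}, at time $t_1+t$, against $\eta(4t/S)\eta(x/s)\Psi(t,x)$.

On the left side only terms with derivatives of the cutoffs survive. Those from the time cutoff are negligible, by \eqref{kernel}. Those from the space cutoff are supported in $s\le|x|\le2s$. There $\Psi$ is, up to a negligible error, a superposition of waves $e^{\pm ix\xi}$ with $\xi\ge1$. We may therefore replace $v$ by $P_{>k}v$ in these terms, and by \eqref{norad} they are $O(s^C\nu)$.

On the right side, the cubic term is $O(s^CZ^3)$. In the quadratic term the region $|x|\ge s$ is negligible. By \eqref{approx}, replacing $v$ by $v^0$ costs $O(s^C(Z^3+\nu))$. The cutoffs can then be removed at negligible cost. We obtain
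\[
\Big|\iint_{\R^2}Q(x)\Psi(t,x)\,v^0(t_1+t,x)^2\,dt\,dx\Big|\lesssim s^C(Z^3+\nu).
\]

Now $(v^0)^2=e^{2it}V^2+2|V|^2+e^{-2it}\overline V^2$. The time frequencies of $\Psi$ lie in $[-\frac52,-\frac32]$, so only the first term contributes. Using \eqref{frozen} and $\int\Psi(t,x)e^{2it}dt=2\pi R_1(x)$, we get
\[
2\pi|\Gamma|\,|z(t_1)|^2\le C_nk^2\theta(t_1)^2z_*^2+O\big(s^C(Z^3+\nu)\big),\qquad\Gamma:=\int QR^2R_1\,dx .
\]
By Lemma~\ref{Gamma}, $\Gamma\ne0$. We fix $k$ so that $C_nk^2\le\pi|\Gamma|$. For $|t_1|\ge S/2$ we simply have $|z(t_1)|/\theta(t_1)\lesssim s^{-n}\le\nu^{1/2}$. Taking the supremum over $t_1$ gives $z_*\lesssim s^C(Z^{3/2}+\nu^{1/2})$. The proposition now follows from \eqref{approx} and \eqref{obs}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec7}

Given $N$, we choose parameters in the following order. Take $m$ with $(5/4)^{m-1}\ge N$. Take $\alpha\le\frac1{100}$ with $4^m(A+4)\alpha\le\frac18$, and then an integer $n\ge(N+2)/\alpha$. Let $k$ and $C'$ be given by Proposition~\ref{fgr} for this $n$. Finally, let $\delta$ be small, and put
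\[
\nu=\delta^{N+2},\qquad s_p=\delta^{-4^p\alpha}\quad(1\le p\le m).
\]

\step{Proof of \rm(i).}
Apply Proposition~\ref{high} with $k_*=k$ and $N_*=4N+8$, so that $L^{-1/4}\le\nu$. Let $\cT$ be the union of $[0,L]$, the exceptional intervals $[iL,(i+1)L]$, and their neighbors in $[0,\infty)$. Then $|\cT|\lesssim L^2\le\delta^{-8N-18}$, so $|\cT|\le\delta^{-8N-19}$ for small $\delta$.

Let $t_0\notin\cT$. Since $s_1\gg\delta^{-\alpha}$ and $s_m^4\le L$, the hypotheses of Proposition~\ref{fgr} hold for each $s=s_p$. Using $s_p^4=s_{p+1}$ and $Z(s_{p+1})\le\delta$, we find for $p<m$
\[
Z(s_p)\le C'\delta^{-1/8}\big(\delta^{1/4}Z(s_{p+1})^{5/4}+\delta^{(N+2)/2}\big)
\le\max\big(Z(s_{p+1})^{5/4},\delta^{(N+1)/2}\big).
\]
Starting from $Z(s_m)\le\delta$, we obtain $Z(s_1)\le\delta^{(N+1)/2}$. Hence
\[
E(t_0)\le\delta^{N+1}+\delta^2\sech s_1\le\delta^N .
\]

\step{Proof of \rm(ii).}
Let $T_1=\delta^{-8N-19}$. For small $\delta$ we have $\delta^2\log(2+T_1)\le1$. So by Proposition~\ref{two}, the interval $[0,T_1]$ contributes at most $C\delta^2$. The set $\cT\cap[T_1,\infty)$ contributes at most $\delta^2|\cT|/T_1\le\delta^2$. By (i), the remaining times contribute at most $\delta^N\log(2+T)$.

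\smallskip
To deduce \eqref{PP} for a given $\beta$, take $N\ge\beta+2$ and $c=\delta_N^\beta\le1$. If $\delta\le\delta_N$, use (ii). Otherwise $T_{\max}\le e$, and the bound follows from $E\le\delta^2$.\qed

\section{Supporting material}\label{sec8}

\subsection{Standard estimates for the free equation}
If $(\Box+1)u=F_1+F_2$ on an interval $J\ni t_1$, then
\begin{equation}\label{str}
\|u\|_{L^4(J;L^\infty)}\lesssim\|Du(t_1)\|_{L^2}+\|F_1\|_{L^1(J;L^2)}+\|F_2\|_{L^{4/3}(J;W^{1,1})}.
\end{equation}
Indeed, by van der Corput's lemma, $e^{it\sqrt{\cL_0}}$ localized to $\jp\xi\approx2^m$ maps $L^1$ to $L^\infty$ with norm $O(2^{3m/2}|t|^{-1/2})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give an $L^2\to L^4L^\infty$ bound $O(2^{3m/4})$. This is summable for data in the energy space, and it handles $F_1$ by Minkowski's inequality. The same dispersive bound shows that $\cL_0^{-1/2}\sin(t\sqrt{\cL_0})$ maps $W^{1,1}$ to $L^\infty$ with norm $O(|t|^{-1/2})$, which handles $F_2$.

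A free wave with frequencies in $\{|\xi|\ge K\}$, where $K\le1$, satisfies the local smoothing estimate
\begin{equation}\label{ls}
\sup_x\int_\R|D\psi(t,x)|^2dt\lesssim K^{-1}\|D\psi(0)\|_{L^2}^2 .
\end{equation}
This is Plancherel's theorem in $t$, after the change of variables $\xi\mapsto\jp\xi$ on each half-line.

\subsection{A retarded estimate}
The next lemma is the endpoint case of the argument of Christ and Kiselev \cite{CK}, where a logarithm is lost.

\begin{lem}\label{ret}
Let $J$ be a compact interval with $|J|\ge2$, and let $t_1\in J$. For a bounded weight $\omega$ on $J\times\R$, set
\[
[\omega]=\|\omega\|_{L^\infty}+\sup\|\omega D\psi\|_{L^2(J\times\R)},
\]
where the supremum is over free waves of norm $1$ with frequencies in $\{|\xi|\ge K\}$. Suppose that $u$ has frequencies in this set and that $(\Box+1)u=P_{>K}(F+\omega_0G_0+\omega_1G_1)$. Put
\[
b=\|Du(t_1)\|_{L^2}+\|F\|_{L^1L^2}+[\omega_0]\|G_0\|_{L^2_{t,x}}+[\omega_1]\|G_1\|_{L^2_{t,x}} .
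\]
Then $\sup_{t\in J}\|Du(t)\|_{L^2}\lesssim b$, and $\|\omega Du\|_{L^2(J\times\R)}\lesssim[\omega]\,b\log|J|$ for every bounded $\omega$.
\end{lem}

\begin{proof}
The contributions of the data and of $F$ are bounded by the definition of $[\omega]$ and Minkowski's inequality. By linearity and time reversal, it remains to treat one source $\omega_1G_1$, with zero data and $t\ge t_1$. For an interval $J'\subset J$, consider the free wave
\[
\psi_{J'}(t)=\int_{J'}\cL_0^{-1/2}\sin\big((t-t')\sqrt{\cL_0}\big)P_{>K}(\omega_1G_1)(t')\,dt' .
\]
Its energy inner product with a free wave $\psi$ is $\iint_{J'\times\R}\omega_1G_1P_{>K}\psi_t$. So its norm is at most $[\omega_1]\|G_1\|_{L^2(J'\times\R)}$. Taking $J'=[t_1,t]$ proves the first bound.

Now bisect $J\cap[t_1,\infty)$ repeatedly, until the pieces have length at most $1$. This takes $O(\log|J|)$ generations. Then
\[
Du(t)=\sum\mathbf 1_{J''}(t)\,D\psi_{J'}(t)+(D\psi_{[\underline t,t]})(t).
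\]
Here the sum is over the pairs $(J',J'')$ of left and right halves of the bisected intervals, and $\underline t$ is the left endpoint of the final piece containing $t$. The intervals of one generation are disjoint, so each generation contributes at most $[\omega][\omega_1]\|G_1\|_{L^2_{t,x}}$ to $\|\omega Du\|_{L^2_{t,x}}$. The last term contributes at most $\|\omega\|_{L^\infty}[\omega_1]\|G_1\|_{L^2_{t,x}}$.
\end{proof}

\subsection{The Fermi golden rule constant}
The nonvanishing of $\Gamma$ is due to L\"uhrmann and Schlag \cite{LS}. We include the computation in our normalization.

\begin{lem}\label{Gamma}
One has $\Gamma=\frac12\int\cD(QR^2)\cos(\sqrt3x)\,dx=-\frac\pi{\sqrt2}\sech\big(\frac{\sqrt3\pi}2\big)$.
\end{lem}

\begin{proof}
Since $\cD\sech^m=(m-1)(m-2)\sech^m-m(m-2)\sech^{m+2}$,
\[
\cD(QR^2)=\sqrt2\,\cD\big(\sech-3\sech^3+\tfrac94\sech^5\big)=\sqrt2\,\big(-5\sech^3+36\sech^5-\tfrac{135}4\sech^7\big).
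\]
Let $c_m=\int\sech^m(x)\cos(\sqrt3x)\,dx$, so that $c_1=\pi\sech(\sqrt3\pi/2)$. Two integrations by parts give $m(m+1)c_{m+2}=(m^2+3)c_m$. Thus $c_3=c_5=2c_1$ and $c_7=\frac{28}{15}c_1$. We conclude that $\Gamma=\frac{\sqrt2}2(-10+72-63)c_1=-c_1/\sqrt2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} P. Bates and C. Jones, \emph{Invariant manifolds for semilinear partial differential equations}, Dynamics Reported 2 (1989).

\bibitem{CLY} G. Chen, Y. Li and Z. Yang, \emph{Asymptotic stability of moving kinks with an internal mode}, arXiv:2611.13279.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

\bibitem{GGSZ} O. Gomide, M. Guardia, T. Seara and C. Zeng, \emph{On small breathers of nonlinear Klein-Gordon equations via exponentially small homoclinic splitting}, arXiv:2107.14566.

\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990).

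\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023).

\bibitem{KM} M. Kowalczyk and Y. Martel, \emph{Asymptotic analysis of small energy breathers for the nonlinear Klein-Gordon equation}, arXiv:2511.20553.

\bibitem{KMM17} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space}, J. Amer. Math. Soc. 30 (2017).

\bibitem{KMM22} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. 24 (2022).

\bibitem{KNS} J. Krieger, K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the one-dimensional NLKG equation}, Math. Z. 272 (2012).

\bibitem{LL} Y. Li and J. L\"uhrmann, \emph{Soliton dynamics for the 1D quadratic Klein-Gordon equation with symmetry}, J. Differential Equations 344 (2023).

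\bibitem{LLSS} H. Lindblad, J. L\"uhrmann, W. Schlag and A. Soffer, \emph{On modified scattering for 1D quadratic Klein-Gordon equations with non-generic potentials}, arXiv:2012.15191.

\bibitem{LS} J. L\"uhrmann and W. Schlag, \emph{On codimension one stability of the soliton for the 1D focusing cubic Klein-Gordon equation}, arXiv:2302.05273.

\bibitem{PP} J. M. Palacios and F. Pusateri, \emph{Local energy control in the presence of a zero-energy resonance}, arXiv:2401.02623.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{SK} H. Segur and M. Kruskal, \emph{Nonexistence of small-amplitude breather solutions in $\phi^4$ theory}, Phys. Rev. Lett. 58 (1987).

\bibitem{Sig} I. M. Sigal, \emph{Non-linear wave and Schr\"odinger equations I. Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. 153 (1993).

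\bibitem{SW} A. Soffer and M. I. Weinstein, \emph{Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations}, Invent. Math. 136 (1999).

\end{thebibliography}

\end{document}
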